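\documentclass[10pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Curl}{\operatorname{curl}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\sol}{\mathcal{U}}
\newcommand{\hdiv}{L^2_{\Div}(D)}
\newcommand{\V}{H^1_{\Div}(D)}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
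\newcommand{\bm}{\mathbf{m}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\Bu}{\mathbf{U}}
\newcommand{\Bw}{\mathbf{W}}
\newcommand{\Bm}{\mathbf{M}}
\newcommand{\Bh}{\mathbf{H}}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\Bq}{\mathbf{Q}}
\newcommand{\Br}{\mathbf{R}}
\newcommand{\By}{\mathbf{Y}}
\newcommand{\normal}{\mathbf{n}}

\title[Global weak solutions to the Shliomis model]{Global existence of weak solutions to the Shliomis model of one- and two-phase ferrofluid flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Shliomis model describes a ferrofluid whose magnetization is transported by the flow and rotated by its vorticity, and which is subject to a magnetic force and a magnetic torque. Global solutions for large data have so far been obtained only after adding a diffusion term to the magnetization equation, or after removing the rotation and the torque. Our first main result is the global existence of weak solutions of the unmodified model, in two and three dimensions and for all data of finite energy. It covers a single ferrofluid as well as two phases separated by a diffuse interface. Our second main result derives the Shliomis model from the Rosensweig model, globally in time, in the limit of vanishing particle inertia and spin viscosity. For one phase we also prove weak-strong uniqueness. The obstacle is the product of the vorticity and the magnetization, two quantities which a priori converge only weakly and which are coupled through a nonlocal, quadratic and merely integrable stress. We overcome it with Calder\'on--Zygmund estimates that hold pointwise for Young measures, and by showing that these measures have finite fourth moments along almost every particle path.
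\end{abstract}

\maketitle

\section{Introduction}

A ferrofluid is a liquid carrying a suspension of nanometer-sized magnets. It can be moved, held and shaped by a magnetic field, which is exploited in seals, dampers and drug targeting. The field $\bh$ acts on the liquid in two ways \cite{Rosensweig}. It pulls on the magnetization $\bm$ through the Kelvin force, and it exerts a torque $\mu_0\bm\times\bh$ wherever the flow has turned $\bm$ away from $\bh$. The torque is responsible for the dependence of the viscosity on the field and for the flows driven by rotating fields.

The standard description of these effects was given by Shliomis \cite{Shliomis} in 1972. His model has a natural energy balance. Nevertheless, to our knowledge, no analogue of Leray's existence theorem has been available for it, even for smooth data in two dimensions. In this paper we prove such a theorem. We work in the two-phase setting of Lanthaler and Weber \cite{LW}, which contains the single-phase problem as a special case. The system reads
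\begin{subequations}\label{eq:S}
\begin{align}
\bu_t+(\bu\cdot\nabla)\bu+\nabla p&=\Div(\nu_\theta T(\bu))+\mu_0(\bm\cdot\nabla)\bh+\frac{\mu_0}{2}\Curl(\bm\times\bh)-\eps\lambda\Delta\theta\nabla\theta,\label{eq:Su}\\
\Div\bu&=0,\\
\bm_t+(\bu\cdot\nabla)\bm&=\frac12\Curl\bu\times\bm-\beta\,\bm\times(\bm\times\bh)-\frac1\tau\big(\bm-\chi_\theta\bg(\bh)\big),\label{eq:Sm}\\
\Curl\bh&=0,\qquad\Div(\bm+\bh)=0,\\
\theta_t+\bu\cdot\nabla\theta&=\kappa\Delta\psi,\\
\psi&=-\eps\lambda\Delta\theta+\frac\lambda\eps F'(\theta)-\frac{\mu_0\chi_\theta'}{2\chi_\theta^2}|\bm|^2.
\end{align}
\end{subequations}
The unknowns besides $\bm$ and $\bh$ are the velocity $\bu$, the pressure $p$, the phase field $\theta$ and the chemical potential $\psi$. We write $T(\bu)=\frac12(\nabla\bu+\nabla\bu^\top)$. The constants $\mu_0,\tau,\eps,\lambda,\kappa$ are positive and $\beta\ge0$. The model of \cite{LW} is \eqref{eq:S} with $\bg(\bh)=\bh$ and without the three terms containing cross products.

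We make the following assumptions throughout. The viscosity $\nu_\theta$ is a continuous function of $\theta$. The susceptibility $\chi_\theta$ and the potential $F$ are $C^1$ functions of $\theta$. With $a(\theta):=1/\chi_\theta$,
\begin{equation}\label{eq:ass}
\begin{gathered}
0<\nu_*\le\nu_\theta\le\nu^*,\qquad 0<\chi_\theta\le\chi_0,\qquad |a'(\theta)|\le C,\qquad\theta a'(\theta)\ge-C,\\
F\ge0,\qquad F'\text{ and }\bg\text{ are Lipschitz continuous},\qquad\bg(0)=0.
\end{gathered}
\end{equation}
These conditions admit the truncated double well and the susceptibility $\chi_\theta=\chi_0(\frac12+\frac1\pi\arctan(\theta/\eps))$ used in \cite{LW}. The main choice of $\bg$ is the linear law $\bg(\bh)=\bh$, but the saturating Langevin law is also allowed. The equations are posed in a bounded, smooth, simply connected domain $D\subset\R^d$, $d=2,3$, with
\begin{equation}\label{eq:bc}
\bu=0,\qquad(\bm+\bh)\cdot\normal=\bh_a\cdot\normal,\qquad\nabla\theta\cdot\normal=\nabla\psi\cdot\normal=0\qquad\text{on }\partial D,
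\end{equation}
where the applied field $\bh_a$ is the gradient of a given harmonic function.

The second classical model, due to Rosensweig \cite{Rosensweig}, has an evolution equation for the angular velocity, or spin, $\bw$ of the particles. In it, \eqref{eq:Su} and \eqref{eq:Sm} are replaced by
\begin{subequations}\label{eq:R}
\begin{align}
\bu_t+(\bu\cdot\nabla)\bu+\nabla p&=\Div(\nu_\theta T(\bu))+\mu_0(\bm\cdot\nabla)\bh+\frac{\mu_0}{2}\Curl\bq-\eps\lambda\Delta\theta\nabla\theta,\\
\delta\big(\bw_t+(\bu\cdot\nabla)\bw-\mathcal L\bw\big)&=\mu_0(\bm\times\bh-\bq),\qquad\bw=\frac12\Curl\bu+\beta\bq,\\
\bm_t+(\bu\cdot\nabla)\bm&=\bw\times\bm-\frac1\tau\big(\bm-\chi_\theta\bg(\bh)\big),
\end{align}
\end{subequations}
with $\delta,\beta>0$ and $\bw=0$ on $\partial D$. Here $\mathcal L=c_1\Delta+c_2\nabla\Div$ with $c_1>0$, $c_2\ge0$. In terms of the vortex viscosity $\zeta=\mu_0/(4\beta)$, the viscous torque is $\mu_0\bq=2\zeta(2\bw-\Curl\bu)$. The moment of inertia $\delta$ and the spin viscosities $\delta c_1,\delta c_2$ all scale like the square of the particle diameter, so $\delta$ is very small. Setting $\delta=0$ gives $\bq=\bm\times\bh$ and turns \eqref{eq:R} into \eqref{eq:S}. This is the usual formal derivation of the Shliomis model, and we will make it rigorous.

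For $\delta\ge0$, smooth solutions satisfy, with equality,
\begin{equation}\label{eq:energy}
\int_DE(t)\,dx+\int_0^t\!\!\int_D\mathcal D\,dx\,ds\le\int_DE(0)\,dx+\mu_0\int_0^t\!\!\int_D\Big[\partial_s\bh_a\cdot\bh+\frac1\tau(\bg(\bh)-\bh)\cdot(\bm-\chi_\theta\bh)\Big]dx\,ds,
\end{equation}
where
\begin{align*}
E&=\frac12\Big(|\bu|^2+\delta|\bw|^2+\eps\lambda|\nabla\theta|^2+\frac{\mu_0}{\chi_\theta}|\bm|^2+\mu_0|\bh|^2\Big)+\frac\lambda\eps F(\theta),\\
\mathcal D&=\nu_\theta|T(\bu)|^2+\delta\big(c_1|\nabla\bw|^2+c_2|\Div\bw|^2\big)+\mu_0\beta|\bq|^2+\kappa|\nabla\psi|^2+\frac{\mu_0}{\tau\chi_\theta}|\bm-\chi_\theta\bh|^2 .
\end{align*}
For the linear law, $E$ is the physical energy density and the last term in \eqref{eq:energy} vanishes.

Let us explain the difficulty. Consider a sequence of solutions with bounded energy. No derivative of $\bm_n$ or $\bh_n$ is controlled, yet the magnetic stress is quadratic in these fields, so they must be shown to converge strongly. For fixed $\delta>0$ the spin is compact and $\bw_n\times\bm_n\weak\bw\times\bm$. Strong convergence then follows by comparing the equations for $|\bm_n|^2$ and $|\bm|^2$ \cite{NTW}. For $\delta=0$ the spin contains the vorticity, which is only bounded in $L^2$, and the equation for the weak limit $\bm$ cannot be identified. There is a feedback loop: oscillations of $\bm_n$ produce oscillations of $\bh_n$ and of the stress, these produce oscillations of the vorticity of the same order, and the vorticity acts back on $\bm_n$. Measuring this loop in $L^2$ calls for $L^4$ bounds on $\bm_n$, which the energy does not give.

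We therefore estimate the Young measure of the sequence, one point at a time. We show that an inequality for a singular integral operator passes to a pointwise inequality for Young measures, provided only that the sequences are equi-integrable in $L^1$. We then show that the Young measure of $\bm_n$ has a bounded fourth moment along almost every particle path, although $\bm_n$ need not lie in $L^4$. Along such a path, the convexity defect of $|\bm|^2+|\bm|^4$ obeys a linear differential inequality, and so it stays zero. Since the argument is pointwise, neither the variable viscosity nor the boundary requires any regularity theory.

\subsection{Related works}
Amirat and Hamdache \cite{AH08} constructed global weak solutions of the single-phase Shliomis model with an additional diffusion term $\sigma\Delta\bm$. The corresponding result for the Rosensweig model is in \cite{AHM}. This term is absent from the original models, and its physical basis has been questioned, see \cite{BN,LW}. Without it, strong solutions exist for short times \cite{AH09,AH10}. Nochetto, Trivisa and Weber \cite{NTW} obtained global weak solutions of the single-phase Rosensweig model without magnetic diffusion, for fixed $\delta>0$. We use their formulation of the Kelvin force and, as they do, the theory of DiPerna and Lions \cite{DL}. Benavides and Nochetto \cite{BN} recently proved error estimates for discretizations of the unregularized Shliomis model, assuming that a regular solution exists; their introduction reviews the present state of the theory. For two phases, a diffuse interface model was proposed in \cite{NST}, and a Shliomis version was studied numerically in \cite{ZHY}. Lanthaler and Weber \cite{LW} introduced the magnetic term in $\psi$ and proved global existence for the model without rotation and torque, for $\bm_0\in L^p$ with $p>12/5$.

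Several of our ideas have antecedents in other fields. Lions and Masmoudi \cite{LM} propagated compactness for the corotational Oldroyd model by bounding the defect of $\nabla\bu$ by that of the stress. There the stress is itself the transported variable, and the energy bounds it in $L^2$. Here it is a nonlocal quadratic function of the transported variable and is bounded only in $L^1$. Following defects along the DiPerna--Lions flow is a device of Masmoudi \cite{M11,M13}. Compactness of a magnetization without exchange energy, in a medium at rest, was studied by Joly, M\'etivier and Rauch \cite{JMR}. The proof of Lemma~\ref{lem:transfer} uses localization and truncation arguments familiar from compensated compactness \cite{FM,Tartar}, and Section~\ref{sec:theta} uses truncations in the manner of Boccardo and Murat \cite{BM}.

\subsection{Outline of this article}
Section~\ref{sec:main} contains the definition of weak solutions, the main theorems and some preliminaries. Section~\ref{sec:compact}, the core of the paper, proves compactness of the magnetization. In Section~\ref{sec:limit} we apply it to sequences of weak solutions, including the limit $\delta\to0$. Existence is proved in Section~\ref{sec:existence} and weak-strong uniqueness in Section~\ref{sec:ws}. The appendix proves a lemma on transport equations.

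\section{Main results}\label{sec:main}

\subsection{Notation and definition of global weak solutions}
We fix an arbitrary $T>0$ and set $D_T=(0,T)\times D$. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2(D)$, and $C_w$ for weak continuity in time. The spaces $\hdiv$ and $\V$ are the closures in $L^2$ and $H^1$ of the divergence free fields in $C_c^\infty(D)$. For $d=2$, the fields $\bu,\bm,\bh$ are planar, while $\bw,\bq,\Curl\bu$ are perpendicular to the plane.

Let $\Pi$ be the orthogonal projection of $L^2(D)$ onto $\nabla H^1(D)$. By the $L^p$ theory of the Neumann problem, $\Pi$ is bounded on $L^4(D)$ and on $W^{1,4}(D)$. The magnetostatic equations with their boundary condition are equivalent to $\bh=\bh_a-\Pi\bm$. We abbreviate
\[
\bb=\bm+\bh,\qquad\br=-\frac1\tau\big(\bm-\chi_\theta\bg(\bh)\big).
\]

We treat both models together. The parameters satisfy either $\delta=0$, $\beta\ge0$ (Shliomis) or $\delta,\beta>0$ (Rosensweig). We say that the data have \emph{finite energy} if
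\[
\bu_0\in\hdiv,\quad\theta_0\in H^1(D),\quad\chi_{\theta_0}^{-1/2}\bm_0\in L^2(D),\quad\bw_0\in L^2(D),\quad\bh_a\in H^1(0,T;L^2(D)),
\]
and each $\bh_a(t)$ is the gradient of a harmonic function. The datum $\bw_0$ plays no role if $\delta=0$. The following definition is modeled on those of \cite{NTW,LW}.

\begin{definition}\label{def:weak}
We call $\sol=(\bu,\bw,\bq,\bm,\bh,\theta,\psi)$ a weak solution with parameters $(\delta,\beta)$ if the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \textbf{Regularity.} We have $\bu\in C_w([0,T];\hdiv)\cap L^2(0,T;\V)$, $\bm\in C_w([0,T];L^2(D))$, $\theta\in C_w([0,T];H^1(D))$, $\psi\in L^2(0,T;H^1(D))$, $\bw\in L^2(D_T)$ and $\bq\in L^1(D_T)$. If $\delta>0$, then also $\bw\in C_w([0,T];L^2(D))\cap L^2(0,T;H^1_0(D))$.
\item \textbf{Magnetic field and spin.} We have $\bh=\bh_a-\Pi\bm$ and $\bw=\frac12\Curl\bu+\beta\bq$.
\item \textbf{Evolution equations.} For all vector fields $v,y,z\in C_c^\infty([0,T)\times D)$ with $\Div v=0$ and all $\xi\in C_c^\infty([0,T)\times\overline D)$,
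\begin{align}
&\int_{D_T}\big[\bu\cdot v_t+(\bu\cdot\nabla)v\cdot\bu-\nu_\theta T(\bu):T(v)\big]+(\bu_0,v(0))\notag\\
&\qquad=\int_{D_T}\Big[\mu_0(\bb\cdot\nabla)v\cdot\bh-\frac{\mu_0}2\bq\cdot\Curl v-\eps\lambda(\nabla\theta\otimes\nabla\theta):\nabla v\Big],\label{eq:wu}\\
&\delta\int_{D_T}\big[\bw\cdot(y_t+\mathcal Ly)-(\bu\cdot\nabla)\bw\cdot y\big]+\delta(\bw_0,y(0))=\mu_0\int_{D_T}(\bq-\bm\times\bh)\cdot y,\label{eq:ww}\\
&\int_{D_T}\big[\bm\cdot z_t+(\bu\cdot\nabla)z\cdot\bm+(\bw\times\bm+\br)\cdot z\big]+(\bm_0,z(0))=0,\label{eq:wm}\\
&\int_{D_T}\big[\theta\xi_t+(\theta\bu-\kappa\nabla\psi)\cdot\nabla\xi\big]+(\theta_0,\xi(0))=0.\label{eq:wtheta}
\end{align}
For a.e.\ $t$ and all $\xi\in H^1(D)\cap L^\infty(D)$,
\begin{equation}\label{eq:wpsi}
(\psi,\xi)=\eps\lambda(\nabla\theta,\nabla\xi)+\int_D\Big(\frac\lambda\eps F'(\theta)+\frac{\mu_0}2a'(\theta)|\bm|^2\Big)\xi\,dx.
\end{equation}
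\item \textbf{Energy inequality.} Inequality \eqref{eq:energy} holds for a.e.\ $t\in(0,T)$.
\end{enumerate}
\end{definition}

For $\delta=0$, equation \eqref{eq:ww} says that $\bq=\bm\times\bh$, and we obtain the weak form of \eqref{eq:S}--\eqref{eq:bc}. No defect measures appear in the definition.

\begin{remark}\label{rem:single}
Let $\nu$ and $\chi$ be constant, $F=0$ and $\theta_0=0$. Testing \eqref{eq:wtheta} with $\theta$ and \eqref{eq:wpsi} with $\psi$ shows that $\theta=\psi=0$. The remaining equations form the \emph{single-phase model}. For $\delta=0$ and $\bg(\bh)=\bh$, this is the system studied in \cite{BN}.
\end{remark}

\subsection{Main theorems}

\begin{mainthm}[Global existence]\label{thm:existence}
Let $d\in\{2,3\}$ and assume \eqref{eq:ass}. For every $\beta\ge0$, every $T>0$ and all data of finite energy, the Shliomis system \eqref{eq:S}--\eqref{eq:bc} has a weak solution in the sense of Definition~\ref{def:weak}. The same holds for the Rosensweig system with any $\delta,\beta>0$. In particular, the single-phase Shliomis model has a global weak solution for all $\bu_0\in\hdiv$ and $\bm_0\in L^2(D)$.
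\end{mainthm}

We will obtain solutions of the Shliomis system as limits of solutions of the Rosensweig system. The next theorem shows that this limit can be taken for arbitrary weak solutions, however they were constructed.

\begin{mainthm}[Compactness and the limit $\delta\to0$]\label{thm:limit}
Assume \eqref{eq:ass}. Let $\sol_n$ be weak solutions with parameters $(\delta_n,\beta_n)\to(\delta,\beta)$, in one of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\delta_n=0$ for all $n$ \textup{(Shliomis)};
\item $0<\delta_n\to0$ and $\beta_n=\beta>0$ \textup{(Rosensweig to Shliomis)};
\item $\delta_n=\delta>0$ and $\beta_n=\beta>0$ \textup{(Rosensweig)}.
\end{enumerate}
Suppose that their data converge to data of finite energy, in the sense that
\begin{gather*}
(\bu_{0,n},\bm_{0,n},\sqrt{\delta_n}\bw_{0,n})\to(\bu_0,\bm_0,\sqrt\delta\bw_0)\ \text{ in }L^2(D),\qquad\theta_{0,n}\to\theta_0\ \text{ in }H^1(D),\\
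\bh_{a,n}\to\bh_a\ \text{ in }H^1(0,T;L^2(D)),\qquad\int_DE_n(0)\,dx\to\int_DE(0)\,dx.
\end{gather*}
Then a subsequence converges to a weak solution with parameters $(\delta,\beta)$ and the limiting data. The convergence is strong in $C([0,T];L^2(D))$ for $\bm_n$ and $\bh_n$, strong in $L^2(D_T)$ for $\bu_n$, $\theta_n$ and $\nabla\theta_n$, and weak in $L^2(D_T)$ for $\nabla\bu_n$, $\bw_n$, $\psi_n$ and $\nabla\psi_n$.
\end{mainthm}

Finally, for one phase, weak solutions agree with a regular solution as long as the latter exists.

\begin{mainthm}[Weak-strong uniqueness]\label{thm:ws}
Let $(\Bu,\Bm,\Bh)$ be a weak solution of the single-phase Shliomis model such that
\[
\Bu\in L^2(0,T;W^{1,\infty}(D)),\qquad\Bu_t\in L^2(D_T),\qquad\Bm,\Bh\in L^\infty(0,T;W^{1,r}(D))\quad\text{for some }r>d.
\]
There is a constant $C$ such that every weak solution $(\bu,\bm,\bh)$ with the same parameters and the same applied field satisfies
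\[
\sup_{t\in[0,T]}\big(\norm{\bu(t)-\Bu(t)}^2+\norm{\bm(t)-\Bm(t)}^2\big)\le C\big(\norm{\bu_0-\Bu_0}^2+\norm{\bm_0-\Bm_0}^2\big).
\]
\end{mainthm}

We make no claim about uniqueness or regularity of general weak solutions.

\subsection{Useful identities and preliminary results}
The values of $\mu_0,\tau,\eps,\lambda,\kappa$ play no role in the proofs, and we set them equal to $1$ from now on.

\subsubsection{Energy bounds}
The last integrand in \eqref{eq:energy} is at most $|\partial_t\bh_a|^2+CE$. The mean of $\theta$ is conserved, and \eqref{eq:wpsi} with $\xi=1$ bounds the mean of $\psi$ by $C(1+\norm\theta+\norm\bm^2)$. The inequalities of Gr\"onwall, Korn and Poincar\'e therefore give
\begin{equation}\label{eq:bounds}
\big\|(\bu,\bm,\bh,\theta,\nabla\theta,\sqrt\delta\bw)\big\|_{L^\infty(0,T;L^2)}+\big\|(\nabla\bu,\bw,\sqrt\beta\bq,\sqrt\delta\nabla\bw,\psi,\nabla\psi)\big\|_{L^2(D_T)}\le C.
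\end{equation}
The constant is uniform for bounded $\beta$ and for data which are bounded in the norms above and in energy. It does not depend on $\delta$.

\subsubsection{Kelvin force}
Let $\bm,\bh\in H^1(D)$ with $\Curl\bh=0$ and $\Div\bb=0$, and let $v\in\V$. Since $\nabla\bh$ is symmetric and $((v\cdot\nabla)\bh,\bh)=0$, integration by parts gives
\begin{equation}\label{eq:kelvin}
((\bb\cdot\nabla)v,\bh)=-((v\cdot\nabla)\bh,\bm)=-((\bm\cdot\nabla)\bh,v)=((v\cdot\nabla)\bm,\bh).
\end{equation}
This explains the form of the Kelvin force in \eqref{eq:wu}, cf.\ \cite{NTW}.

\subsubsection{Transport along particle paths}
Let $\bu\in L^2(0,T;\V)$, extended by zero to $\R^d$. By \cite[Section III]{DL}, there is a flow $X(t,x)$ with the following properties. For a.e.\ $x$, the path $X(\cdot,x)$ is absolutely continuous and solves $\dot X=\bu(t,X)$, $X(0,x)=x$. Each $X(t,\cdot)$ preserves Lebesgue measure. As points outside $\overline D$ do not move, $X(t,\cdot)$ is a measure preserving map of $D$, up to null sets. We write $f^X(t,x)=f(t,X(t,x))$.

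\begin{lemma}\label{lem:transport}
Let $f\in L^\infty(0,T;L^2(D))$, $f_0\in L^2(D)$ and $\rho\in L^1(D_T)$. Then $f_t+\Div(\bu f)=\rho$, $f(0)=f_0$ holds weakly, with test functions in $C_c^\infty([0,T)\times D)$, if and only if
\begin{equation}\label{eq:lagr}
f^X(t,x)=f_0(x)+\int_0^t\rho^X(s,x)\,ds\qquad\text{for a.e. }(t,x)\in D_T.
\end{equation}
If in addition $f\in C_w([0,T];L^2(D))$, then \eqref{eq:lagr} holds for every $t$ and a.e.\ $x$.
\end{lemma}

This is a standard consequence of \cite{DL}; see Appendix~\ref{app}. Suppose that $\bm\in C_w([0,T];L^2(D))$ solves \eqref{eq:wm} with $\bw,\br\in L^2(D_T)$, and let $B\in C^1(\R^d)$ be radial. Then $\nabla B(\bm)\cdot(\bw\times\bm)=0$, and the chain rule along paths gives
\begin{equation}\label{eq:renorm}
B(\bm)^X(t,x)=B(\bm_0(x))+\int_0^t\big(\nabla B(\bm)\cdot\br\big)^X(s,x)\,ds.
\end{equation}
In particular,
\begin{equation}\label{eq:mnorm}
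\norm{\bm(t)}^2=\norm{\bm_0}^2+2\int_0^t(\br,\bm)\,ds\qquad\text{for all }t\in[0,T].
\end{equation}

\subsubsection{Young measures}
We recall some facts from \cite[Chapter 3]{Muller}. A bounded sequence $z_n$ in $L^1(D_T;\R^k)$ has a subsequence generating a Young measure, which is a family of probability measures $\pi_{t,x}$ on $\R^k$. For a sequence $f_n=G(t,x,z_n)$, with $G$ a Carath\'eodory function, we write
\[
\av{f_n}(t,x):=\int G(t,x,z)\,d\pi_{t,x}(z),\qquad\osc(f_n):=\av{|f_n-\av{f_n}|^2}^{1/2}\in[0,\infty].
\]
These are functions of $(t,x)$ which do not depend on $n$. At each point, $\av{\cdot}$ is an expectation and $\osc$ is a standard deviation. We always take for $z_n$ the collection of all sequences under discussion. We will use the following properties.
\begin{itemize}[leftmargin=*]
\item If $f_n$ is equi-integrable, then $f_n\weak\av{f_n}$ in $L^1(D_T)$.
\item If $f_n\ge0$, then $\int\av{f_n}\le\liminf\int f_n$. Hence $\osc(f_n)<\infty$ a.e.\ if $f_n$ is bounded in $L^2(D_T)$.
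\item A component of $z_n$ converges in measure if and only if its marginal is a Dirac mass a.e. Such a component can be replaced by its limit inside $\av{\cdot}$.
\end{itemize}
Note that $\av{f_n}$ may be finite a.e.\ even when $f_n$ is unbounded in $L^1$.

\subsubsection{A truncated fourth power}
For $K\ge1$ and $z\in\R^d$, let
\[
\Phi_K(z)=\frac{|z|^4}{K^2+|z|^2}.
\]
This function lies between $\frac12\min\{|z|^4/K^2,|z|^2\}$ and $\min\{|z|^4/K^2,|z|^2\}$, and $K^2\Phi_K(z)\uparrow|z|^4$ as $K\to\infty$. Moreover, $|\nabla\Phi_K(z)|\le4\Phi_K(z)/|z|$, and the right-hand side increases with $|z|$. Hence, uniformly in $K$,
\begin{equation}\label{eq:Phi}
\Phi_K(z+y)+|\nabla\Phi_K(z)||y|\le C\big(\Phi_K(z)+\Phi_K(y)\big).
\end{equation}
If a linear operator $S$ is bounded on $L^2$ and on $L^4$, then, again uniformly in $K$,
\begin{equation}\label{eq:modular}
\int\Phi_K(Sf)\le C\int\Big(K^{-2}|S(f\mathbf 1_{|f|\le K})|^4+|S(f\mathbf 1_{|f|>K})|^2\Big)\le C\int\Phi_K(f).
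\end{equation}

\section{Compactness of the magnetization}\label{sec:compact}

In this section we use only the magnetization equation and magnetostatics. We consider sequences with the following properties.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $\bu_n$ is bounded in $L^2(0,T;\V)$, $\bu_n\to\bu$ in $L^2(D_T)$, and $\bw_n\weak\bw$ in $L^2(D_T)$.
\item $0\le\chi_n\le\chi_0$, $\chi_n\to\chi$ a.e., and $\bh_{a,n}\to\bh_a$ in $C([0,T];L^2(D))$.
\item\label{H3} $\bm_n\in C_w([0,T];L^2(D))$ solves \eqref{eq:wm} with coefficients $\bu_n,\bw_n$ and with $\br_n=-\bm_n+\chi_n\bg(\bh_n)$, where $\bh_n=\bh_{a,n}-\Pi\bm_n$. The initial values satisfy $\bm_{0,n}\to\bm_0$ in $L^2(D)$.
\end{enumerate}
The momentum equation will enter only through hypothesis \eqref{eq:key} below.

\begin{proposition}\label{prop:compact}
Assume \ref{H1}--\ref{H3}. Suppose that, along a subsequence generating a Young measure,
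\begin{equation}\label{eq:key}
\osc(\bw_n)\le C\big(\osc(\bm_n\otimes\bh_n)+\osc(\bh_n\otimes\bh_n)\big)\qquad\text{a.e. in }D_T.
\end{equation}
Then, along a further subsequence, $\bm_n\to\bm$ and $\bh_n\to\bh=\bh_a-\Pi\bm$ in $C([0,T];L^2(D))$, and the limit solves \eqref{eq:wm} with $\br=-\bm+\chi\bg(\bh)$.
\end{proposition}

We first exclude concentrations, then develop the pointwise estimates, and finally exclude oscillations.

\subsection{Absence of concentrations}

\begin{lemma}\label{lem:equi}
Under \ref{H1}--\ref{H3}, the sequences $\bm_n,\bh_n$ are bounded in $L^\infty(0,T;L^2(D))$, and $|\bm_n|^2+|\bh_n|^2$ is equi-integrable on $D_T$. Along a subsequence, $\bm_n\to\bm$ and $\bh_n\to\bh=\bh_a-\Pi\bm$ in $C_w([0,T];L^2(D))$.
\end{lemma}

\begin{proof}
The $L^2$ bound follows from \eqref{eq:mnorm} and Gr\"onwall's inequality. Next, take $B=\Phi_K$ in \eqref{eq:renorm} and integrate over $D$. Since $|\br_n|\le C(|\bm_n|+|\bh_n|)$, inequality \eqref{eq:Phi} gives
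\[
\int_D\Phi_K(\bm_n(t))\le\int_D\Phi_K(\bm_{0,n})+C\int_0^t\!\!\int_D\big(\Phi_K(\bm_n)+\Phi_K(\bh_n)\big).
\]
By \eqref{eq:modular} with $S=\Pi$, we have $\int_D\Phi_K(\bh_n)\le C\int_D(\Phi_K(\bm_n)+\Phi_K(\bh_{a,n}))$. Therefore
\[
\sup_t\int_D\big(\Phi_K(\bm_n)+\Phi_K(\bh_n)\big)\le C\int_D\Phi_K(\bm_{0,n})+C\sup_t\int_D\Phi_K(\bh_{a,n}),
\]
with $C$ independent of $K$ and $n$. The functions $\bm_{0,n}$ and $\bh_{a,n}(t)$ lie in a compact subset of $L^2(D)$. Hence the right-hand side tends to zero as $K\to\infty$, uniformly in $n$. As $|z|^2\le2\Phi_K(z)$ for $|z|\ge K$, this proves equi-integrability. Finally, for each $z\in C_c^\infty(D)$, the derivative of $(\bm_n,z)$ is bounded in $L^2(0,T)$ by \eqref{eq:wm}. The last assertion follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\subsection{Pointwise Calder\'on--Zygmund estimates}
We say that a bounded linear operator $S$ on $L^2(\R^{1+d})$ is of weak type $(1,1)$ if
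\[
s\,|\{|Sf|>s\}|\le C\norm f_{L^1}\qquad\text{for all }s>0,\ f\in L^1\cap L^2.
\]
It then extends to $L^1$ with the same inequality. All functions may be vector valued. In the next lemma, no bound on the integrals of $\Lambda_2(f_n)$ is assumed.

\begin{lemma}\label{lem:transfer}
Let $f_n,v_n$ be equi-integrable sequences on $D_T$ which generate a Young measure. Let $S_n$ be operators of weak type $(1,1)$, uniformly in $n$, such that
\begin{equation}\label{eq:local}
\phi v_n-S_n(\phi f_n)\to0\quad\text{in measure on }D_T,\qquad\text{for every }\phi\in C_c^\infty(D_T).
\end{equation}
Let $\Lambda_1,\Lambda_2\ge0$ be continuous functions with $\Lambda_2(0)=0$, such that $\int\Lambda_1(S_nf)\le\int\Lambda_2(f)$ for all $n$ and all bounded $f$ with compact support. Then
\[
\av{\Lambda_1(v_n)}\le\av{\Lambda_2(f_n)}\qquad\text{a.e. in }D_T.
\]
\end{lemma}

\begin{proof}
Fix a measurable set $A\subset D_T$, a number $\eta>0$, and a continuous, compactly supported $\Lambda$ with $0\le\Lambda\le\Lambda_1$. Let $f_n^k=f_n\mathbf 1_{|f_n|\le k}$. By equi-integrability, we can choose $k$ and $\phi\in C_c^\infty(D_T;[0,1])$ such that, for all $n$,
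\[
\norm{(\mathbf 1_A-\phi)v_n}_{L^1}+\norm{\phi f_n-\mathbf 1_Af_n^k}_{L^1}\le\eta^2 .
\]
We decompose
\[
\mathbf 1_Av_n-S_n(\mathbf 1_Af_n^k)=(\mathbf 1_A-\phi)v_n+\big[\phi v_n-S_n(\phi f_n)\big]+S_n(\phi f_n-\mathbf 1_Af_n^k),
\]
and apply Chebyshev's inequality, \eqref{eq:local} and the weak type inequality to the three terms. For large $n$, the left-hand side is at most $3\eta$ in absolute value, outside a subset of $D_T$ of measure $C\eta$. Since $\Lambda$ is bounded and uniformly continuous, there is $\gamma(\eta)$, with $\gamma(\eta)\to0$ as $\eta\to0$, such that for large $n$
\[
\int_A\Lambda(v_n)\le\int\Lambda_1\big(S_n(\mathbf 1_Af_n^k)\big)+\gamma(\eta)\le\int_A\min\{\Lambda_2(f_n),C_k\}+\gamma(\eta).
\]
Here $C_k=\max_{|z|\le k}\Lambda_2(z)$. The first and last integrands are bounded, so we can send $n\to\infty$. Sending $\eta\to0$ afterwards gives $\int_A\av{\Lambda(v_n)}\le\int_A\av{\Lambda_2(f_n)}$. As $A$ is arbitrary, the inequality holds a.e. We conclude by letting $\Lambda\uparrow\Lambda_1$ along a sequence.
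\end{proof}

We apply this lemma to the operators
\begin{equation}\label{eq:CZ}
\partial_i\partial_j(1-\Delta)^{-1}\qquad\text{and}\qquad\partial_i\partial_j(1+\partial_t-k\Delta)^{-1},\quad k>0.
\end{equation}
By the Calder\'on--Zygmund theorem \cite[Chapter I, \S5]{Stein}, both are of weak type $(1,1)$ and bounded on $L^p(\R^{1+d})$ for $1<p<\infty$. For the first operator, one applies the theorem at each fixed time. For the second, one uses the parabolic distance.

\begin{lemma}[Magnetic field]\label{lem:h}
In the situation of Lemma~\ref{lem:equi}, let $\bm_n'=\bm_n-\bm$ and $\bh_n'=\bh_n-\bh$. There is a constant $C=C(d)$ such that, a.e.\ in $D_T$ and for all $K\in\N$,
\[
\av{|\bh_n'|^2}\le C\av{|\bm_n'|^2},\qquad\av{|\bh_n'|^4}\le C\av{|\bm_n'|^4},\qquad\av{\Phi_K(\bh_n')}\le C\av{\Phi_K(\bm_n')}.
\]
\end{lemma}

\begin{proof}
Write $-\Pi\bm_n'=\nabla\varphi_n$ with $\int_D\varphi_n=0$. Then $\bh_n'-\nabla\varphi_n\to0$ in $L^2(D_T)$, and $-\Delta\varphi_n=\Div\bm_n'$. Since $\bm_n'(t)\weak0$ for every $t$, Rellich's theorem and dominated convergence give $\varphi_n\to0$ in $L^2(D_T)$ and $\bm_n'\to0$ in $L^2(0,T;H^{-1}(D))$. For $\phi\in C_c^\infty(D_T)$,
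\[
(1-\Delta)(\phi\varphi_n)=\Div(\phi\bm_n')+\big[(\phi+\Delta\phi)\varphi_n-2\Div(\varphi_n\nabla\phi)-\nabla\phi\cdot\bm_n'\big],
\]
and the bracket tends to zero in $L^2(\R;H^{-1}(\R^d))$. Hence $\phi\bh_n'-S(\phi\bm_n')\to0$ in $L^2$, where $S=\nabla(1-\Delta)^{-1}\Div$. Now apply Lemma~\ref{lem:transfer}, using the $L^2$ and $L^4$ bounds for $S$ and \eqref{eq:modular}.
\end{proof}

The parabolic counterpart will be used in Section~\ref{sec:limit} to verify \eqref{eq:key}. It is important there that the last term has coefficient exactly $1$.

\begin{lemma}[Vorticity]\label{lem:vort}
Let $k>0$. Let $\omega_n,f_n,y_n$ be equi-integrable sequences on $D_T$ which generate a Young measure and satisfy
\[
(\partial_t-k\Delta)\omega_n=\Curl\Div f_n+k\Curl\Curl y_n
\]
in the sense of distributions. Then, with $C=C(d)$,
\[
\osc(\omega_n)\le\frac Ck\osc(f_n)+\osc(y_n)\qquad\text{a.e. in }D_T.
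\]
\end{lemma}

\begin{proof}
Subtracting the weak limits, we may assume that all three sequences tend to zero weakly in $L^1$. Let $L=1+\partial_t-k\Delta$ and $\phi\in C_c^\infty(D_T)$. Then, on $\R^{1+d}$,
\[
L(\phi\omega_n)=\Curl\Div(\phi f_n)+k\Curl\Curl(\phi y_n)+\rho_n^0+\sum_{j=1}^d\partial_j\rho_n^j ,
\]
where each $\rho_n^j$ is a linear combination of components of $\omega_n,f_n,y_n$ with coefficients in $C_c^\infty(D_T)$. Thus $\rho_n^j\weak0$ in $L^1$, with supports in a fixed compact set. The convolution of such a sequence with a kernel in $L^1(\R^{1+d})$ tends to zero strongly in $L^1$. This holds by dominated convergence for kernels in $C_c$, and by density in general. The fundamental solution of $L$ is $e^{-t}$ times a heat kernel, so both it and its spatial gradient are integrable. It follows that
\[
\phi\omega_n-S(\phi f_n,\phi y_n)\to0\ \text{ in }L^1,\qquad S(f,y):=L^{-1}(\Curl\Div f+k\Curl\Curl y).
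\]
Here $S(\phi f_n,\phi y_n)$ is at first a distribution, which by the equation is an $L^1$ function. It agrees with the weak type extension of $S$ given by \eqref{eq:CZ}, because $S$ commutes with mollification.

Plancherel's theorem gives $\norm{S(f,y)}_{L^2}\le Ck^{-1}\norm f_{L^2}+\norm y_{L^2}$. Hence, for every rational $s>0$, Lemma~\ref{lem:transfer} yields
\[
\av{|\omega_n|^2}\le(1+s^{-1})C^2k^{-2}\av{|f_n|^2}+(1+s)\av{|y_n|^2}\qquad\text{a.e.}
\]
At each point, we take the infimum over $s$.
\end{proof}

\subsection{Absence of oscillations: Proof of Proposition~\ref{prop:compact}}
We pass to a subsequence as in Lemma~\ref{lem:equi}. Let $X$ be the flow of the limit velocity $\bu$. Since $X$ preserves measure, any statement which holds a.e.\ in $D_T$ holds at a.e.\ time along a.e.\ path.

\subsubsection{Equations for the mean and the moments}
The product $\bw_n\times\bm_n$ is equi-integrable, because $\bw_n$ is bounded in $L^2$ and $|\bm_n|^2$ is equi-integrable. We pass to the limit in \eqref{eq:wm}, using the strong convergence of $\bu_n$, and apply Lemma~\ref{lem:transport}. With $\bw_n'=\bw_n-\bw$, this gives
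\begin{equation}\label{eq:mean}
\bm^X(t,x)=\bm_0(x)+\int_0^t\big(\bw\times\bm+\av{\bw_n'\times\bm_n'}+\av{\br_n}\big)^X(s,x)\,ds.
\end{equation}
The integrand belongs to $L^1(D_T)$, and $\bh^X\in L^2(D_T)$. By Fubini's theorem,
\begin{equation}\label{eq:path}
\bm^X(\cdot,x)\in L^\infty(0,T)\quad\text{and}\quad\bh^X(\cdot,x)\in L^2(0,T)\qquad\text{for a.e. }x.
\end{equation}

Let $B\in C^1(\R^d)$ be radial and bounded, with bounded gradient. By \eqref{eq:renorm} and Lemma~\ref{lem:transport}, $B(\bm_n)$ solves the transport equation with velocity $\bu_n$, source $\nabla B(\bm_n)\cdot\br_n$ and initial value $B(\bm_{0,n})$. We pass to the limit and apply Lemma~\ref{lem:transport} again:
\begin{equation}\label{eq:moment}
\av{B(\bm_n)}^X(t,x)=B(\bm_0(x))+\int_0^t\av{\nabla B(\bm_n)\cdot\br_n}^X(s,x)\,ds\qquad\text{a.e.}
\end{equation}
This identity extends to every radial $C^1$ function $B\ge0$ such that $|\nabla B|\le C(1+B)$ and
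\begin{equation}\label{eq:cond}
\av{|\nabla B(\bm_n)||\br_n|}^X(\cdot,x)\in L^1(0,T)\qquad\text{for a.e. }x.
\end{equation}
Indeed, apply \eqref{eq:moment} to $B/(1+B/j)$ and let $j\to\infty$, using monotone convergence on the left and dominated convergence on the right.

\subsubsection{Fourth moments along particle paths}
The function $B=K^2\Phi_K$ satisfies \eqref{eq:cond}, since its gradient grows linearly and $\av{|\bm_n|^2+|\bh_n|^2}\in L^1(D_T)$. By \eqref{eq:Phi} with $|y|=1$, it also satisfies $|\nabla B|\le C(1+B)$, uniformly in $K$. Set $N_K=K^2\av{\Phi_K(\bm_n)}$. We use $|\br_n|\le C(|\bm_n|+|\bh_n'|+|\bh|)$, \eqref{eq:Phi} and Lemma~\ref{lem:h} to obtain
\begin{align*}
\av{|\nabla B(\bm_n)||\br_n|}&\le C\big(N_K+K^2\av{\Phi_K(\bh_n')}+|\bh|(1+N_K)\big)\\
&\le C(1+|\bh|)(1+N_K)+C|\bm|^4,
\end{align*}
with $C$ independent of $K$. For a.e.\ $x$, identity \eqref{eq:moment} shows that $N_K^X(\cdot,x)$ is absolutely continuous, with initial value at most $|\bm_0(x)|^4$. By \eqref{eq:path} and Gr\"onwall's inequality, it is bounded by a constant which depends on $x$ but not on $K\in\N$. Letting $K\to\infty$ and using Lemma~\ref{lem:h}, we conclude that
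\begin{equation}\label{eq:fourth}
\av{|\bm_n|^4+|\bh_n'|^4}^X(\cdot,x)\in L^\infty(0,T)\qquad\text{for a.e. }x.
\end{equation}

\subsubsection{The convexity defect}
Let $\Psi(z)=|z|^2+|z|^4$ and
\[
Z:=\av{\Psi(\bm_n)}-\Psi(\bm).
\]
By \eqref{eq:fourth}, $Z$ is finite a.e. We have the identity
\[
\Psi(z+y)-\Psi(z)-\nabla\Psi(z)\cdot y=(1+2|z|^2)|y|^2+(2z\cdot y+|y|^2)^2.
\]
Together with $\av{\bm_n'}=0$ and Lemma~\ref{lem:h}, it gives
\begin{equation}\label{eq:coercive}
(1+|\bm|^2)\av{|\bm_n'|^2+|\bh_n'|^2}+\av{|\bm_n'|^4+|\bh_n'|^4}\le CZ.
\end{equation}
By \eqref{eq:path} and \eqref{eq:fourth}, $B=\Psi$ satisfies \eqref{eq:cond}. From \eqref{eq:moment} we subtract the equation for $\Psi(\bm)^X$, obtained from \eqref{eq:mean} by the chain rule. Since $\nabla\Psi(\bm)\cdot(\bw\times\bm)=0$, we find
\begin{equation}\label{eq:Z}
Z^X(t,x)=\int_0^t(J_1+J_2+J_3)^X(s,x)\,ds,
\end{equation}
where, with $\br=-\bm+\chi\bg(\bh)$,
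\begin{gather*}
J_1=\av{\nabla\Psi(\bm_n)-\nabla\Psi(\bm)}\cdot\br,\qquad J_2=\av{(\nabla\Psi(\bm_n)-\nabla\Psi(\bm))\cdot(\br_n-\br)},\\
J_3=-\nabla\Psi(\bm)\cdot\av{\bw_n'\times\bm_n'}.
\end{gather*}

In $J_1$ we expand the cubic polynomial $\nabla\Psi$ around $\bm$. The linear term has mean zero, so
\[
|J_1|\le C\av{|\bm||\bm_n'|^2+|\bm_n'|^3}(|\bm|+|\bh|)\le C(|\bm|+|\bh|)Z.
\]
In $J_2$ we may replace $\chi_n$ by $\chi$. As $\bg$ is Lipschitz continuous, Young's inequality and \eqref{eq:coercive} give
\[
|J_2|\le C\av{\big((1+|\bm|^2)|\bm_n'|+|\bm_n'|^3\big)\big(|\bm_n'|+|\bh_n'|\big)}\le CZ.
\]
For $J_3$ we use hypothesis \eqref{eq:key}. Expanding the products around $\bm$ and $\bh$, we get
\[
\osc(\bw_n)^2\le C(|\bm|^2+|\bh|^2)\av{|\bm_n'|^2+|\bh_n'|^2}+C\av{|\bm_n'|^4+|\bh_n'|^4}\le C(1+|\bh|^2)Z.
\]
By the Cauchy--Schwarz inequality and \eqref{eq:coercive},
\[
|J_3|\le C(1+|\bm|^2)\,|\bm|\av{|\bm_n'|^2}^{1/2}\osc(\bw_n)\le C(1+|\bm|^2)(1+|\bh|)Z.
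\]
Thus \eqref{eq:Z} implies
\[
0\le Z^X(t,x)\le C\int_0^t\big((1+|\bm|^2)(1+|\bh|)Z\big)^X(s,x)\,ds.
\]
For a.e.\ $x$, the coefficient is integrable in time by \eqref{eq:path}, and $Z^X(\cdot,x)$ is bounded by \eqref{eq:fourth}. Gr\"onwall's inequality gives $Z^X=0$ a.e., and hence $Z=0$ a.e.

\subsubsection{Conclusion}
By \eqref{eq:coercive} and Lemma~\ref{lem:equi}, $\bm_n\to\bm$ and $\bh_n\to\bh$ in $L^2(D_T)$. Consequently $\bm$ solves \eqref{eq:wm} with source $\bw\times\bm+\br$. Identity \eqref{eq:mnorm}, for $\bm_n$ and for $\bm$, shows that $\norm{\bm_n(t)}$ converges uniformly to the continuous function $\norm{\bm(t)}$. Together with the convergence in $C_w([0,T];L^2(D))$, this gives convergence in $C([0,T];L^2(D))$. The same then holds for $\bh_n$. \qed

\section{Compactness of weak solutions and the limit $\delta\to0$: Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

We pass to subsequences without relabeling, and write $\nu_n=\nu_{\theta_n}$, $\chi_n=\chi_{\theta_n}$ and $\omega_n=\Curl\bu_n$.

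\subsection{Consequences of the energy inequality}
The bounds \eqref{eq:bounds} hold uniformly in $n$. In all three cases, $\bq_n$ is bounded in $L^2(0,T;L^1(D))$. By \eqref{eq:wu}, $\partial_t\bu_n$ is bounded in $L^2(0,T;V_3^*)$, where $V_3$ is the closure in $H^3$ of the divergence free fields in $C_c^\infty(D)$. By \eqref{eq:wtheta}, $\partial_t\theta_n$ is bounded in $L^2(0,T;H^1(D)^*)$. The Aubin--Lions--Simon lemma \cite{Simon} gives
\[
\bu_n\to\bu\ \text{ in }L^2(D_T)\text{ and }C_w([0,T];\hdiv),\qquad\theta_n\to\theta\ \text{ in }C([0,T];L^2(D))\text{ and a.e.}
\]
The sequences $\nabla\bu_n$, $\nabla\theta_n$, $\bw_n$, $\psi_n$, $\nabla\psi_n$ converge weakly in $L^2(D_T)$. Hence \ref{H1}--\ref{H3} hold. By Lemma~\ref{lem:equi}, $|\bm_n|^2+|\bh_n|^2$ is equi-integrable.

\subsection{Strong convergence of the capillary stress}\label{sec:theta}
The capillary stress could also make the vorticity oscillate, so we must treat it before we know that $\bm_n$ converges strongly. Let $[s]_k=\max\{-k,\min\{s,k\}\}$. Equation \eqref{eq:wpsi} reads $(\nabla\theta_n,\nabla\xi)=\int_Dj_n\xi$, where
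\[
j_n=\psi_n-F'(\theta_n)-\tfrac12a'(\theta_n)|\bm_n|^2
\]
is equi-integrable on $D_T$. The test function $\xi=[\theta_n]_k-[\theta]_k$ is bounded and tends to zero a.e. Therefore
\begin{equation}\label{eq:low}
\int_{\{|\theta_n|\le k\}}|\nabla\theta_n|^2=\int_{D_T}\nabla\theta_n\cdot\nabla[\theta]_k+\int_{D_T}j_n\big([\theta_n]_k-[\theta]_k\big)\longrightarrow\int_{\{|\theta|\le k\}}|\nabla\theta|^2 .
\end{equation}
Next, take $\xi=[\theta_n]_l-[\theta_n]_k$ with $l>k$. This function vanishes where $|\theta_n|\le k$, and it equals $\theta_n$ times a factor in $[0,1]$. By \eqref{eq:ass}, $-a'(\theta_n)\xi\le C$. Letting $l\to\infty$, we obtain
\[
\int_{\{|\theta_n|>k\}}|\nabla\theta_n|^2\le\int_{\{|\theta_n|>k\}}\big(|\psi_n-F'(\theta_n)||\theta_n|+C|\bm_n|^2\big).
\]
The first integrand on the right is bounded in $L^{3/2}(D_T)$, the second is equi-integrable, and $|\{|\theta_n|>k\}|\le Ck^{-2}$. So the right-hand side tends to zero as $k\to\infty$, uniformly in $n$. With \eqref{eq:low}, this gives $\limsup\int_{D_T}|\nabla\theta_n|^2\le\int_{D_T}|\nabla\theta|^2$, and hence
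\begin{equation}\label{eq:gradtheta}
\nabla\theta_n\to\nabla\theta\qquad\text{in }L^2(D_T).
\end{equation}

\subsection{Oscillations of the spin}
We now verify \eqref{eq:key}. Let
\[
O:=\osc(\bm_n\otimes\bh_n)+\osc(\bh_n\otimes\bh_n),
\]
and note that $\osc(\bm_n\times\bh_n)\le CO$. For a rational number $\bar\nu\ge\nu_*$, define
\[
f_n=\bh_n\otimes\bb_n-\bu_n\otimes\bu_n-\nabla\theta_n\otimes\nabla\theta_n+(\nu_n-\bar\nu)T(\bu_n).
\]
This sequence is equi-integrable. Its second and third terms converge in $L^1(D_T)$, and $\nu_n\to\nu_\theta$ a.e. Hence
\begin{equation}\label{eq:oscf}
\osc(f_n)\le O+|\nu_\theta-\bar\nu|\osc(\nabla\bu_n)\qquad\text{a.e.}
\end{equation}
Testing \eqref{eq:wu} with curls gives
\begin{equation}\label{eq:vorticity}
\Big(\partial_t-\frac{\bar\nu}2\Delta\Big)\omega_n=\Curl\Div f_n+\frac12\Curl\Curl\bq_n .
\end{equation}

\subsubsection{Case \textup{(a)}}
Here $\bq_n=\bm_n\times\bh_n$. Lemma~\ref{lem:vort}, with $k=\bar\nu/2$ and $y_n=\bq_n/\bar\nu$, gives
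\[
\osc(\omega_n)\le\frac{C}{\nu_*}\big(O+|\nu_\theta-\bar\nu|\osc(\nabla\bu_n)\big).
\]
Outside a single null set, this holds for all rational $\bar\nu\ge\nu_*$, and $\osc(\nabla\bu_n)$ is finite. At each remaining point we let $\bar\nu\to\nu_{\theta(t,x)}$ and obtain $\osc(\omega_n)\le CO$. Since $\bw_n=\frac12\omega_n+\beta_n\bm_n\times\bh_n$, inequality \eqref{eq:key} follows.

\subsubsection{Case \textup{(b)}}
We insert $\bq_n=\beta^{-1}(\bw_n-\frac12\omega_n)$ into \eqref{eq:vorticity}. As $\Curl\Curl\omega_n=-\Delta\omega_n$, we find
\[
(\partial_t-k\Delta)\omega_n=\Curl\Div f_n+\frac1{2\beta}\Curl\Curl\bw_n,\qquad k=\frac{\bar\nu}2+\frac1{4\beta}.
\]
We apply Lemma~\ref{lem:vort} with $y_n=2\bw_n/(1+2\beta\bar\nu)$, use \eqref{eq:oscf}, and let $\bar\nu\to\nu_{\theta(t,x)}$ as before. This yields
\begin{equation}\label{eq:loop1}
\osc(\omega_n)\le CO+\frac2{1+2\beta\nu_*}\osc(\bw_n).
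\end{equation}

The spin equation provides an estimate in the opposite direction. With $e_n=\beta\delta_n$ and $s_n=\frac12\omega_n+\beta\bm_n\times\bh_n$, equation \eqref{eq:ww} becomes
\[
\big(1+e_n(\partial_t-\mathcal L)\big)\bw_n=s_n-e_n(\bu_n\cdot\nabla)\bw_n .
\]
The sequence $s_n$ is equi-integrable, and $e_n\norm{\nabla\bw_n}_{L^2(D_T)}\le C\sqrt{\delta_n}$ by \eqref{eq:bounds}. Passing to the limit in distributions shows that $\av{s_n}=\bw$. For $\phi\in C_c^\infty(D_T)$, the same bound gives
\[
\big(1+e_n(\partial_t-\mathcal L)\big)(\phi\bw_n)=\phi s_n+\rho_n,\qquad\norm{\rho_n}_{L^1}\le C\sqrt{\delta_n}.
\]
The operator $S_n=(1+e_n(\partial_t-\mathcal L))^{-1}$ is the convolution with $e_n^{-1-d/2}\Gamma(t/e_n,x/\sqrt{e_n})$, where
\[
\Gamma(t,x)=\mathbf 1_{t>0}\,e^{-t}\,t^{-d/2}\,\Gamma_1(x/\sqrt t)
\]
and $\Gamma_1$ is the Schwartz function with Fourier transform $\exp(-c_1|\xi|^2I-c_2\xi\otimes\xi)$. The kernel $\Gamma$ is integrable and has integral $I$. Thus the $S_n$ are uniformly bounded on $L^1(\R^{1+d})$ and converge strongly to the identity there. It follows that
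\[
\phi(\bw_n-\bw)-S_n\big(\phi(s_n-\bw)\big)=S_n\rho_n+S_n(\phi\bw)-\phi\bw\to0\qquad\text{in }L^1.
\]
By Plancherel's theorem, $S_n$ has norm at most $1$ on $L^2$. Lemma~\ref{lem:transfer} therefore gives
\begin{equation}\label{eq:loop2}
\osc(\bw_n)\le\osc(s_n)\le\frac12\osc(\omega_n)+CO.
\end{equation}
Combining \eqref{eq:loop1} and \eqref{eq:loop2}, we obtain
\[
\osc(\bw_n)\le CO+\frac1{1+2\beta\nu_*}\osc(\bw_n).
\]
Since $\osc(\bw_n)$ is finite a.e., the last term can be absorbed. This proves \eqref{eq:key}.

\subsubsection{Case \textup{(c)}}
Now $\bw_n$ is bounded in $L^2(0,T;H^1_0(D))$, and $\partial_t\bw_n$ is bounded in $L^2(0,T;H^{-2}(D))$ by \eqref{eq:ww}. Hence $\bw_n$ converges in $L^2(D_T)$ and in $C_w([0,T];L^2(D))$. In particular, $\osc(\bw_n)=0$.

\subsection{Passage to the limit}\label{sec:pass}
By Proposition~\ref{prop:compact}, $\bm_n\to\bm$ and $\bh_n\to\bh$ in $C([0,T];L^2(D))$, and \eqref{eq:wm} holds. We may assume that the convergence also holds a.e.

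In case (a), $\bq_n\to\bq:=\bm\times\bh$ in $L^1(D_T)$. In cases (b) and (c), $\bq_n\weak\bq$ in $L^2(D_T)$, and we can pass to the limit in \eqref{eq:ww}. In case (b) its left-hand side is at most $C\sqrt{\delta_n}$, so that again $\bq=\bm\times\bh$. In all cases, $\bw=\frac12\Curl\bu+\beta\bq$.

By the strong convergence of $\bu_n,\bm_n,\bh_n,\theta_n$ and by \eqref{eq:gradtheta}, all quadratic terms in \eqref{eq:wu} and \eqref{eq:wtheta} converge in $L^1(D_T)$. The coefficients $\nu_n$ and $a'(\theta_n)$ are bounded and converge a.e. Hence $\nu_nT(\bu_n)\weak\nu_\theta T(\bu)$ in $L^2$ and $a'(\theta_n)|\bm_n|^2\to a'(\theta)|\bm|^2$ in $L^1$. This proves \eqref{eq:wu}, \eqref{eq:wtheta}, and \eqref{eq:wpsi} for smooth $\xi$. The last identity extends to $\xi\in H^1\cap L^\infty$ by approximation in $H^1$ with uniformly bounded smooth functions.

The right-hand side of \eqref{eq:energy} converges. On the left, we use Fatou's lemma for $F(\theta_n)$, for the two terms containing $1/\chi_n$ and, in case (a), for $\beta_n|\bq_n|^2$. For the remaining terms we use weak lower semicontinuity, noting that $\sqrt{\nu_n}\,T(\bu_n)\weak\sqrt{\nu_\theta}\,T(\bu)$. Thus \eqref{eq:energy} holds for a.e.\ $t$, and Theorem~\ref{thm:limit} is proved. \qed

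\section{Existence of weak solutions: Proof of Theorem~\ref{thm:existence}}\label{sec:existence}

We first construct solutions under the additional assumptions
\begin{equation}\label{eq:smooth}
\delta,\beta>0,\qquad\bm_0\in C^\infty(\overline D),\qquad\bh_a\in C^\infty([0,T]\times\overline D).
\end{equation}
They are removed in Section~\ref{sec:general} by means of Theorem~\ref{thm:limit}.

\subsection{Approximation scheme}
We discretize $\bu,\bw,\theta$ and solve the magnetization equation exactly. The capillary force is written in a form for which the scheme has an exact energy balance.

Let $V_N$, $W_N$, $Z_N$ be the spans of the first $N$ eigenfunctions of the Stokes operator, the Dirichlet Laplacian and the Neumann Laplacian, respectively. In particular, $1\in Z_N$. The $L^2$ projections onto these spaces are bounded, uniformly in $N$, on $\V$, $H^1_0(D)$ and $H^1(D)$. We denote the last one by $P_N$. Omitting the index $N$, we seek $(\bu,\bw,\theta)\in C^1([0,T];V_N\times W_N\times Z_N)$, with the projected initial values, such that for all $(v,y,\xi)\in V_N\times W_N\times Z_N$,
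\begin{subequations}\label{eq:G}
\begin{align}
(\bu_t+(\bu\cdot\nabla)\bu,v)+(\nu_\theta T(\bu),T(v))&=\tfrac12(\bq,\Curl v)-((\bb\cdot\nabla)v,\bh)\notag\\
&\quad+\big((\psi-\tfrac12a'(\theta)|\bm|^2)\nabla\theta,v\big),\label{eq:Gu}\\
\delta(\bw_t+(\bu\cdot\nabla)\bw-\mathcal L\bw,y)&=(\bm\times\bh-\bq,y),\label{eq:Gw}\\
(\theta_t+\bu\cdot\nabla\theta,\xi)&=-(\nabla\psi,\nabla\xi).\label{eq:Gtheta}
\end{align}
Here $\bq=\beta^{-1}(\bw-\frac12\Curl\bu)$, $\bh=\bh_a-\Pi\bm$, and
\begin{align}
\psi&=-\Delta\theta+P_N\big(F'(\theta)+\tfrac12a'(\theta)|\bm|^2\big),\label{eq:Gpsi}\\
\bm_t+(\bu\cdot\nabla)\bm&=\bw\times\bm-\bm+\chi_\theta\bg(\bh),\qquad\bm(0)=\bm_0.\label{eq:Gm}
\end{align}
\end{subequations}

\subsection{Solvability and energy balance}
Let $c\in C([0,T];\R^{3N})$ be a given vector of coefficients of $(\bu,\bw,\theta)$. These fields are smooth in space, and $\chi_\theta$ is Lipschitz in $\theta$ since $\chi_\theta'=-a'(\theta)\chi_\theta^2$. We solve \eqref{eq:Gm} by iteration, taking $\bh$ from the previous iterate and integrating along characteristics. The iterates satisfy
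\[
\norm{\bm^{j+1}(t)}_{W^{1,4}}\le C+C\int_0^t\norm{\bm^j}_{W^{1,4}}ds,\qquad\norm{\bm^{j+1}(t)-\bm^j(t)}\le C\int_0^t\norm{\bm^j-\bm^{j-1}}ds,
\]
where $C$ depends on $N$ and $\sup|c|$. They converge to the unique solution $\bm[c]\in L^\infty(0,T;W^{1,4})\cap W^{1,\infty}(0,T;L^4)$. The $L^2$ estimate for the difference of two solutions shows that $c\mapsto\bm[c]$ is locally Lipschitz with values in $C([0,T];L^2(D))$. Testing \eqref{eq:Gm} with $|\bm|^2\bm$ and using the $L^4$ bound for $\Pi$, we get
\begin{equation}\label{eq:L4}
\norm{\bm}_{L^\infty(0,T;L^4)}+\norm{\bh}_{L^\infty(0,T;L^4)}\le C,\qquad\text{independently of }c\text{ and }N.
\end{equation}

The remaining equations take the form $c'=G(t,c(t),\bm[c](t))$, where $G$ is continuous on $[0,T]\times\R^{3N}\times L^2(D)$ and bounded on bounded sets. We multiply $G$ by a compactly supported continuous function of $c$ which equals $1$ for $|c|\le R$. By \eqref{eq:L4}, the new right-hand side is bounded. Schauder's theorem, applied to the integrated equation, gives a solution on $[0,T]$. It solves \eqref{eq:G} as long as $|c|\le R$.

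On this time interval, we take $v=\bu$, $y=\bw$ and $\xi=\psi$. Using \eqref{eq:Gpsi} and $\theta_t\in Z_N$, the sum of the three equations is
\begin{multline*}
\frac d{dt}\int_D\Big(\frac{|\bu|^2+\delta|\bw|^2+|\nabla\theta|^2}2+F(\theta)\Big)+\int_D\nu_\theta|T(\bu)|^2-\delta(\mathcal L\bw,\bw)+\beta\norm\bq^2+\norm{\nabla\psi}^2\\
=-((\bb\cdot\nabla)\bu,\bh)+(\bm\times\bh,\bw)-\frac12\int_D|\bm|^2(\partial_t+\bu\cdot\nabla)a(\theta).
\end{multline*}
From \eqref{eq:Gm}, $\bh_t=\partial_t\bh_a-\Pi\bm_t$ and \eqref{eq:kelvin}, we obtain
\begin{align*}
\frac d{dt}\int_D\frac{a(\theta)}2|\bm|^2&=\frac12\int_D|\bm|^2(\partial_t+\bu\cdot\nabla)a(\theta)+(\br,a(\theta)\bm),\\
\frac d{dt}\frac{\norm\bh^2}2&=(\partial_t\bh_a,\bh)+((\bb\cdot\nabla)\bu,\bh)-(\bm\times\bh,\bw)-(\br,\bh).
\end{align*}
Moreover,
\begin{equation}\label{eq:relax}
\br\cdot(a(\theta)\bm-\bh)=-a(\theta)|\bm-\chi_\theta\bh|^2+(\bg(\bh)-\bh)\cdot(\bm-\chi_\theta\bh).
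\end{equation}
Adding these identities gives \eqref{eq:energy} with equality. Since $1\in Z_N$, the bounds \eqref{eq:bounds} follow, uniformly in $R$ and $N$. For large $R$, therefore, $|c|$ never reaches $R$, and \eqref{eq:G} has a solution on $[0,T]$.

\subsection{Passing $N\to\infty$}
By \eqref{eq:bounds}, \eqref{eq:L4} and \eqref{eq:Gpsi}, $\Delta\theta_N$ is bounded in $L^2(D_T)$. Hence $\theta_N$ is bounded in $L^2(0,T;H^2)$, and $\nabla\theta_N$ is bounded in $L^4(0,T;L^3)$ by interpolation. The capillary force in \eqref{eq:Gu} is thus bounded in $L^{4/3}(0,T;L^{6/5})$. The products $\bu_N\otimes\bu_N$ and $\bu_N\otimes\bw_N$ are bounded in $L^{4/3}(0,T;L^2)$, and the quadratic magnetic terms are bounded in $L^\infty(0,T;L^2)$. It follows that the time derivatives of $\bu_N,\bw_N,\theta_N$ are bounded in $L^{4/3}(0,T)$ with values in the duals of $\V$, $H^1_0(D)$, $H^1(D)$. By \cite{Simon}, along a subsequence,
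\[
(\bu_N,\bw_N,\theta_N,\nabla\theta_N)\to(\bu,\bw,\theta,\nabla\theta)\qquad\text{in }L^2(D_T)\text{ and a.e.}
\]
Proposition~\ref{prop:compact} applies with $\osc(\bw_N)=0$. Hence $\bm_N$ and $\bh_N$ converge in $C([0,T];L^2(D))$, and the limit solves \eqref{eq:wm}.

In view of \eqref{eq:L4}, $a'(\theta_N)|\bm_N|^2\weak a'(\theta)|\bm|^2$ in $L^2(D_T)$. So \eqref{eq:Gpsi} passes to the limit and gives \eqref{eq:wpsi}, with $\theta\in L^2(0,T;H^2)$. The capillary force converges weakly in $L^1(D_T)$ to $(-\Delta\theta+F'(\theta))\nabla\theta$. For smooth $v\in\V$, integration by parts gives
\[
\big((-\Delta\theta+F'(\theta))\nabla\theta,v\big)=(\nabla\theta\otimes\nabla\theta,\nabla v).
\]
We pass to the limit in \eqref{eq:Gu}--\eqref{eq:Gtheta} for test functions in a fixed Galerkin space. By density in $H^1$ and the bounds above, we obtain \eqref{eq:wu}, \eqref{eq:ww} and \eqref{eq:wtheta}. The initial energies converge, because $P_N\theta_0\to\theta_0$ in $H^1(D)$, $a$ is Lipschitz and $\bm_0$ is bounded. The energy inequality then follows as in Section~\ref{sec:pass}. This proves existence under \eqref{eq:smooth}.

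\subsection{General data and the Shliomis system}\label{sec:general}
Consider arbitrary data of finite energy. The measure $a(\theta_0)\,dx$ is finite, so there are $\bm_{0,n}\in C_c^\infty(D)$ converging to $\bm_0$ in $L^2(a(\theta_0)\,dx)$, and hence in $L^2(D)$. Harmonic functions which are smooth on $\overline D$ are dense among the harmonic functions in $H^1(D)$, as one sees by smoothing the trace. So $\bh_a$ is a limit in $H^1(0,T;L^2(D))$ of applied fields satisfying \eqref{eq:smooth}. Case (c) of Theorem~\ref{thm:limit} now yields a weak solution of the Rosensweig system for all $\delta,\beta>0$.

Next, we fix $\beta>0$, take $\bw_0=0$ and let $\delta\to0$. Case (b) yields a weak solution of the Shliomis system. Finally, case (a) with $\beta_n\to0$ yields one for $\beta=0$. \qed

\section{Weak-strong uniqueness: Proof of Theorem~\ref{thm:ws}}\label{sec:ws}

We use a relative energy argument. Related cancellations appear in \cite{NTW,BN}. Here $\nu$ and $a=1/\chi$ are constants. We set $\by=a\bm-\bh$, and write $\Bb,\Bw,\Bq,\Br,\By$ for the analogues of $\bb,\bw,\bq,\br,\by$ for the regular solution. Hats denote differences, as in $\hat\bu=\bu-\Bu$. Since $\hat\bh=-\Pi\hat\bm$, the relative energy
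\[
\mathcal E=\tfrac12\big(\|\hat\bu\|^2+a\|\hat\bm\|^2+\|\hat\bh\|^2\big)
\]
is comparable to $\|\hat\bu\|^2+\|\hat\bm\|^2$. It equals the sum of the two energies minus
\[
\mathcal C=(\bu,\Bu)+a(\bm,\Bm)+(\bh,\Bh)=(\bu,\Bu)+(\bm,\By)+(\bh_a,\Bh).
\]

The assumptions give $\Bw\in L^2(0,T;L^\infty)$ and, by the equations, $\Bm_t,\Bh_t\in L^2(D_T)$. By density, \eqref{eq:wm} can be tested with $\By$. Likewise, \eqref{eq:wu} can be tested with $\Bu$. To see this, move the support of $\Bu$ into the interior by the Piola transform of a smooth diffeomorphism close to the identity, and mollify. The resulting fields are divergence free. They converge in $H^1(0,T;L^2)$, and their gradients converge weakly-$*$ in the dual of $L^2(0,T;L^1)$, the space which contains the stresses. Using also $(\bh_a-\bm,\Bh_t)=(\bh,\partial_t\bh_a-\Bm_t)$ and the equations for $\Bu_t$ and $\Bm_t$, we find
\begin{align*}
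\frac{d\mathcal C}{dt}={}&((\hat\bu\cdot\nabla)\Bu,\bu)-2\nu(T(\bu),T(\Bu))-((\bb\cdot\nabla)\Bu,\bh)-((\Bb\cdot\nabla)\bu,\Bh)\\
&+\tfrac12(\bq,\Curl\Bu)+\tfrac12(\Bq,\Curl\bu)+((\bu\cdot\nabla)\By,\bm)-((\Bu\cdot\nabla)\Bm,\by)\\
&+(\bw\times\bm+\br,\By)+(\Bw\times\Bm+\Br,\by)+(\partial_t\bh_a,\bh+\Bh).
\end{align*}
We subtract this from the sum of the two energy inequalities and use \eqref{eq:relax}. For a.e.\ $t$,
\begin{equation}\label{eq:rel}
\mathcal E(t)+\nu\int_0^t\|T(\hat\bu)\|^2ds\le\mathcal E(0)+\int_0^t\big[(\hat\br,\hat\by)-((\hat\bu\cdot\nabla)\Bu,\hat\bu)+I_1+I_2\big]ds,
\end{equation}
where
\begin{align*}
I_1&=((\bb\cdot\nabla)\Bu,\bh)+((\Bb\cdot\nabla)\bu,\Bh)-((\bu\cdot\nabla)\By,\bm)+((\Bu\cdot\nabla)\Bm,\by),\\
I_2&=-\beta\norm\bq^2-\beta\norm\Bq^2-\tfrac12(\bq,\Curl\Bu)-\tfrac12(\Bq,\Curl\bu)-(\bw\times\bm,\By)-(\Bw\times\Bm,\by).
\end{align*}
If $\beta=0$, the terms with the factor $\beta$ are absent.

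To treat $I_1$, we note that \eqref{eq:kelvin} gives $((\Bb\cdot\nabla)v,\Bh)=((v\cdot\nabla)\By,\Bm)$ for $v=\bu$ and $v=\Bu$. Since $\Div\bb=0$ and $\nabla\Bh$ is symmetric, we have $((\bb\cdot\nabla)\Bu,\Bh)=-((\Bu\cdot\nabla)\Bh,\bb)$. Since $\bh$ is orthogonal to $\Curl(\Bu\times\Bb)$, we have $((\Bb\cdot\nabla)\Bu,\bh)=((\Bu\cdot\nabla)\Bb,\bh)$. The last two identities add up to
\[
((\bb\cdot\nabla)\Bu,\Bh)+((\Bb\cdot\nabla)\Bu,\bh)=((\Bu\cdot\nabla)\By,\bm)-((\Bu\cdot\nabla)\Bm,\by).
\]
Expanding the differences, we conclude that
\[
I_1=((\hat\bb\cdot\nabla)\Bu,\hat\bh)-((\hat\bu\cdot\nabla)\By,\hat\bm).
\]
In $I_2$ we substitute $\frac12\Curl\bu=\bw-\beta\bq$ and $\frac12\Curl\Bu=\Bw-\beta\Bq$. The identities $\Bq+\bm\times\By=\hat\bm\times\By$ and $\bq+\Bm\times\by=\hat\bm\times\hat\bh-\hat\bm\times\By$ then give
\[
I_2=-\beta\|\hat\bq\|^2-(\Bw,\hat\bm\times\hat\bh)-(\hat\bw,\hat\bm\times\By).
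\]
As $\By\in L^\infty(0,T;W^{1,r})$ with $r>d$, Sobolev's inequality gives
\[
|((\hat\bu\cdot\nabla)\By,\hat\bm)|+|(\hat\bw,\hat\bm\times\By)|\le C\big(\|\nabla\hat\bu\|+\beta\|\hat\bq\|\big)\|\hat\bm\|.
\]
By the inequalities of Korn and Young, this is at most $\nu\|T(\hat\bu)\|^2+\beta\|\hat\bq\|^2+C\mathcal E$. Thus \eqref{eq:rel} implies
\[
\mathcal E(t)\le\mathcal E(0)+C\int_0^t\big(1+\norm{\nabla\Bu}_{L^\infty}\big)\mathcal E\,ds.
\]
Gr\"onwall's inequality gives the assertion for a.e.\ $t$, and weak continuity extends it to all $t$. \qed

\appendix

\section{Proof of Lemma~\ref{lem:transport}}\label{app}

Assume \eqref{eq:lagr}, and let $\phi$ be a test function. For a.e.\ $x$, the function $t\mapsto f^X(t,x)\phi(t,X(t,x))$ is absolutely continuous, with derivative $(\rho\phi+f\phi_t+f\bu\cdot\nabla\phi)^X$. Integrating over $D_T$ and using that $X$ preserves measure gives the weak formulation.

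Conversely, let $f$ be a weak solution. By Hardy's inequality, $|\bu||f|/\operatorname{dist}(x,\partial D)$ is integrable. Cutting off test functions near $\partial D$ therefore shows that the extension of $f$ by zero solves the equation on $\R^d$. Let $f_\eta$ be its mollification in space. By the commutator lemma \cite[Lemma II.1]{DL},
\[
\partial_tf_\eta+\bu\cdot\nabla f_\eta=\rho^\eta,\qquad\rho^\eta\to\rho\ \text{ in }L^1((0,T)\times\R^d).
\]
Since $f_\eta\in W^{1,1}(0,T;C^1_b(\R^d))$, the chain rule along paths gives \eqref{eq:lagr} for $f_\eta$, $(f_0)_\eta$ and $\rho^\eta$. As $X$ preserves measure, each term converges in $L^1(D)$ as $\eta\to0$, for a.e.\ $t$. If $f$ is weakly continuous, then the continuous representative of $f_\eta$ is the mollification of $f(t)$ at every time $t$, and the convergence holds for every $t$. \qed

\begin{thebibliography}{99}

\bibitem{AH08} Y.~Amirat and K.~Hamdache. Global weak solutions to a ferrofluid flow model. \emph{Math. Methods Appl. Sci.}, 31:123--151, 2008.

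\bibitem{AH09} Y.~Amirat and K.~Hamdache. Strong solutions to the equations of a ferrofluid flow model. \emph{J. Math. Anal. Appl.}, 353:271--294, 2009.

\bibitem{AH10} Y.~Amirat and K.~Hamdache. Unique solvability of equations of motion for ferrofluids. \emph{Nonlinear Anal.}, 73:471--494, 2010.

\bibitem{AHM} Y.~Amirat, K.~Hamdache, and F.~Murat. Global weak solutions to equations of motion for magnetic fluids. \emph{J. Math. Fluid Mech.}, 10:326--351, 2008.

\bibitem{BN} G.~A. Benavides and R.~H. Nochetto. A priori error analysis for the Shliomis ferrofluid model without magnetic regularization. arXiv:2610.39325, 2026.

\bibitem{BM} L.~Boccardo and F.~Murat. Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations. \emph{Nonlinear Anal.}, 19:581--597, 1992.

\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. \emph{Invent. Math.}, 98:511--547, 1989.

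\bibitem{FM} I.~Fonseca and S.~M\"uller. $\mathcal A$-quasiconvexity, lower semicontinuity, and Young measures. \emph{SIAM J. Math. Anal.}, 30:1355--1390, 1999.

\bibitem{JMR} J.-L. Joly, G.~M\'etivier, and J.~Rauch. Global solutions to Maxwell equations in a ferromagnetic medium. \emph{Ann. Henri Poincar\'e}, 1:307--340, 2000.

\bibitem{LW} S.~Lanthaler and F.~Weber. Global existence of weak solutions to a two-phase diffuse interface model of ferrofluids dynamics. arXiv:2507.03099, 2025.

\bibitem{LM} P.-L. Lions and N.~Masmoudi. Global solutions for some Oldroyd models of non-Newtonian flows. \emph{Chinese Ann. Math. Ser. B}, 21:131--146, 2000.

\bibitem{M11} N.~Masmoudi. Global existence of weak solutions to macroscopic models of polymeric flows. \emph{J. Math. Pures Appl.}, 96:502--520, 2011.

\bibitem{M13} N.~Masmoudi. Global existence of weak solutions to the FENE dumbbell model of polymeric flows. \emph{Invent. Math.}, 191:427--500, 2013.

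\bibitem{Muller} S.~M\"uller. Variational models for microstructure and phase transitions. In \emph{Calculus of Variations and Geometric Evolution Problems}, Lecture Notes in Math. 1713, pages 85--210. Springer, 1999.

\bibitem{NST} R.~H. Nochetto, A.~J. Salgado, and I.~Tomas. A diffuse interface model for two-phase ferrofluid flows. \emph{Comput. Methods Appl. Mech. Engrg.}, 309:497--531, 2016.

\bibitem{NTW} R.~H. Nochetto, K.~Trivisa, and F.~Weber. On the dynamics of ferrofluids: global weak solutions to the Rosensweig system and rigorous convergence to equilibrium. \emph{SIAM J. Math. Anal.}, 51:4245--4286, 2019.

\bibitem{Rosensweig} R.~E. Rosensweig. \emph{Ferrohydrodynamics}. Cambridge University Press, 1985.

\bibitem{Shliomis} M.~I. Shliomis. Effective viscosity of magnetic suspensions. \emph{Soviet Phys. JETP}, 34:1291--1294, 1972.

\bibitem{Simon} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.}, 146:65--96, 1987.

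\bibitem{Stein} E.~M. Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}. Princeton University Press, 1993.

\bibitem{Tartar} L.~Tartar. $H$-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 115:193--230, 1990.

\bibitem{ZHY} G.-D. Zhang, X.~He, and X.~Yang. Reformulated weak formulation and efficient fully discrete finite element method for a two-phase ferrohydrodynamics Shliomis model. \emph{SIAM J. Sci. Comput.}, 45, 2023.

\end{thebibliography}

\end{document}
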